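\documentclass[pre,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bP}{\bar\Pi}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\tP}{\tilde P}

\begin{document}

\title{Exact equations of Anderson localization and their solution in a disordered waveguide of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive exact counterparts of the self-consistent equations of localization for an open waveguide with any number of equivalent modes, with or without time-reversal symmetry. Besides the return probability, the inverse diffusion coefficient contains the fluctuations of the local density of states. We solve the stationary problem in closed form for any length and any positions of source and detector. The solution obeys no local diffusion equation. The deviation appears at two loops and becomes exponentially large in the localized regime.
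\end{abstract}

\maketitle

\section{Introduction}

Anderson localization is observed in finite, open samples, where interference competes with leakage. The standard description is the self-consistent (SC) theory of Vollhardt and W\"olfle \cite{VW} in the form proposed by van Tiggelen \emph{et al.} \cite{TLW}. The average intensity obeys a diffusion equation with a position-dependent coefficient $D$, and $1/D$ is linear in the return probability. Cherroret and Skipetrov \cite{CS} derived these equations by inserting interference loops into ladder diagrams. Their derivation is controlled at one loop, and higher orders are supplied by a self-consistency postulate. Tian \cite{Tian} obtained the position dependence from field theory, and it was confirmed in waveguides illuminated from outside \cite{Payne,Yamilov}.

Tian, Cheung and Zhang \cite{TCZ} later found that the SC value of $D$ is wrong when the length $L$ of a waveguide exceeds the localization length $\xi$. From a two-loop calculation and a scaling argument they concluded that the local diffusion equation itself survives, with $D\sim\exp[-x(L-x)/L\xi]$. For a single mode the exact intensity is known \cite{Gazaryan,KP}, and Neupane and Yamilov \cite{NY} deduced from it that $D$ depends on the position of the source. For $N>1$ modes there are exact results on transmission \cite{Zirnbauer,MMZ,Frahm}, results on the profile under external illumination \cite{MY}, and results on density-of-states correlations in infinite wires \cite{IOS}. We know of no exact result for the intensity Green's function between two interior points, which is the object of the SC theory.

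We determine this function for every $N$ and $L$ in the orthogonal and unitary classes. We obtain an exact self-consistency relation valid at any frequency, Eq.~(\ref{exactD}), and an exact stationary transport equation, Eq.~(\ref{first}). The latter is solved by Eqs.~(\ref{UK}) and (\ref{solution}). The solution shows that the local diffusion equation fails for every $N$, however $D(x)$ is chosen. In particular, it does not hold at two loops in a thick waveguide, contrary to the conclusion of Ref.~\cite{TCZ}.

Section~\ref{frame} defines the model. The exact equations are derived in Sec.~\ref{deriv} and given boundary conditions in Sec.~\ref{bc}. They are solved in Sec.~\ref{sol} and compared with local diffusion in Sec.~\ref{comp}. Four appendices contain the longer calculations.

\section{Theoretical framework}
\label{frame}

We use the isotropic model of Dorokhov, Mello, Pereyra and Kumar (DMPK) \cite{DMPK}. It describes a weakly disordered waveguide much longer than wide, and for $N\to\infty$ it has the same transmission statistics as the one-dimensional $\sigma$ model \cite{BF}. The right- and left-moving amplitudes form a $2N$-vector $\Psi=(\Psi_+,\Psi_-)$. For $0<x<L$ it obeys the Stratonovich equation
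\begin{equation}
d\Psi=d\Xi\circ\Psi+i\omega\sigma\Psi\,dx,\qquad
\Xi=\begin{pmatrix}0&W\\W^\dagger&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\label{model}
\end{equation}
Here $\omega$ is the detuning from the carrier frequency, and $W$ is a complex matrix Brownian motion with $\av{dW_{ij}dW_{kl}}=0$ and
\begin{equation}
\av{dW_{ij}dW^*_{kl}}=(\theta\,\delta_{ik}\delta_{jl}+\epsilon\,\delta_{il}\delta_{jk})\,dx,\qquad
\theta=\beta/2,\qquad \epsilon=1-\theta .
\end{equation}
The index $\beta$ is 1 with time-reversal symmetry and 2 without it. Lengths are measured in units of $\xi=\gamma\ell/2$, where $\ell$ is the mean free path and $\gamma=2\theta N+2\epsilon$. The ensemble is invariant under the reflection $x\to L-x$, under time reversal $W\to W^T$, and under a change of mode basis in any segment. The last symmetry includes $W\to e^{i\phi}W$.

The transfer matrix $M(x,x')$ maps $\Psi(x')$ to $\Psi(x)$ and satisfies $M^\dagger\sigma M=\sigma$. Let $\Pi(x)$ project on the solutions with $\Psi_+(0)=0$, along those with $\Psi_-(L)=0$, and let $\Pi^c=1-\Pi$. The outgoing Green's function is $G=\Pi M(x,x')\sigma$ for $x<x'$ and $G=-\Pi^cM(x,x')\sigma$ for $x>x'$. The intensity Green's function, summed over the modes of source and detector, is
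\begin{equation}
C(x,x',\Omega)=\av{\tr G_{\omega_1}G^\dagger_{\omega_2}},\qquad \Omega=\omega_1-\omega_2 .
\end{equation}
It is symmetric in $x$ and $x'$, so we take $x\le x'$. We use the distances $x$ and $y=L-x'$ to the two ends as variables. Then $x+y\le L$, and $C(x,y)=C(y,x)$ by reflection. We set $\Omega=0$ unless stated otherwise.

With $\Pi=\Pi_{\omega_1}$, $\bP=\sigma\Pi_{\omega_2}^\dagger\sigma$ and $Q'=M_{\omega_1}\sigma M_{\omega_2}^{-1}$, we have
\begin{equation}
C=\av{\tr\sigma H},\qquad H=\Pi Q'\bP .
\end{equation}
We also need
\begin{equation}
S=\Pi+\bP-1,\qquad P=\Pi\bP,\qquad \tP=\bP\Pi,\qquad T=S^2=P+\tP-S .
\end{equation}
The matrix $T$ commutes with $\Pi$ and $\bP$. At $x=0$, in terms of the reflection matrix $r$ and the right-to-left transmission matrix $t$,
\begin{equation}
\Pi=\begin{pmatrix}0&0\\-r&1\end{pmatrix},\qquad
S=\begin{pmatrix}-1&r^\dagger\\-r&1\end{pmatrix},\qquad
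P=\begin{pmatrix}0&0\\0&tt^\dagger\end{pmatrix}.
\label{origin}
\end{equation}
Thus $g=\av{\tr P}$ is the mean conductance. The function $U(x)=-\av{\tr\sigma P(x)}$ is the mean intensity when all modes are injected from the right with unit flux, and $U(0)=g$. The local density of states (LDOS) is proportional to $n(x)=-\tr\sigma S(x)$, which equals $2N$ without disorder. We write
\begin{equation}
K=\av{n(x)\,n(x')},\qquad \delta K=K-4N^2 .
\end{equation}

For thick waveguides, $N\to\infty$ at fixed $L/\xi$, we use $c=C/4\theta N^2$, $\kappa=K/4N^2$, $\delta\kappa=\kappa-1$ and $u=U/2N$. Ordinary diffusion gives $c=c_0=xy/L$. The SC equations for $\beta=1$, with the prefactor that reproduces weak localization, are
\begin{equation}
-\partial_x\frac{D(x)}{D_B}\,\partial_x c=\delta(x-x'),\qquad
\frac{D_B}{D(x)}=1+c\big|_{x'=x},
\label{SC}
\end{equation}
where $D_B$ is the Boltzmann diffusion coefficient.

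\section{Derivation of exact equations}
\label{deriv}

A thin slice of the waveguide is independent of the rest, so averages can be differentiated with respect to $x$ by Gaussian integration by parts. Appendix~\ref{A} turns this into an algebraic rule. The first derivative of $C$ is
\begin{equation}
\partial_xC=-\theta\av{J\,n(x)}+\epsilon\av{\tr\sigma\{S,H\}},
\label{fick}
\end{equation}
where $J=\tr H=\tr Q'\tP$ is the flux produced by the source. This is the exact form of Fick's law. It involves the correlation of the flux with the LDOS.

Further derivatives generate new averages, but one combination closes. Let $(A|B)=\tr(\sigma AQ'B)$. Appendix~\ref{A} shows that
\begin{align}
(\partial_x^2-2\epsilon\partial_x)C-(\partial_y^2-2\epsilon\partial_y)C&=2\theta\av{(\tP|\tP)-(P|P)},\label{d2C}\\
(\partial_x-\partial_y)K&=\av{(S|Z)+(Z|S)},\qquad Z=\tP-P .\label{dK}
\end{align}
Since $\tP+P=S+T$,
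\begin{equation}
2(\tP|\tP)-2(P|P)=(S|Z)+(Z|S)+(T|Z)+(Z|T).
\end{equation}
The sum of the last two terms is odd under time reversal, so its average vanishes in both classes. Therefore
\begin{equation}
(\partial_x-\partial_y)\left[(\partial_x+\partial_y-2\epsilon)C-\theta K\right]=0 .
\label{second}
\end{equation}

We next consider the source point. In a diffusion equation, $\partial_xC$ jumps at $x=x'$ by an amount proportional to $1/D(x)$. By symmetry the jump is $(\partial_x+\partial_y)C$ at $x'=x$, and its Boltzmann value is $2N\gamma$. The only candidate for a local diffusion coefficient is thus $D_B/D=(\partial_x+\partial_y)C/2N\gamma$. Appendix~\ref{A} gives, at any frequency,
\begin{equation}
\frac{D_B}{D(x,\Omega)}=\frac{1}{2N\gamma}\Big[\theta K+2\epsilon C+2\epsilon\av{\tr P}-2iN\Omega\Big]_{x'=x}.
\label{exactD}
\end{equation}
In a thick waveguide at $\Omega=0$ this becomes
\begin{equation}
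\frac{D_B}{D(x)}=\frac{\av{n(x)^2}}{\av{n(x)}^2}+(2-\beta)\,c\big|_{x'=x}.
\label{exactDthick}
\end{equation}
The second term contains the \emph{full} return probability, as postulated in Refs.~\cite{TLW,CS}. The postulate errs only in the first term, where it neglects the fluctuations of the LDOS. For $\beta=2$ these fluctuations give the entire renormalization of $D$.

\section{Energy conservation and boundary conditions}
\label{bc}

Time reversal and reflection give $-\av{\tr\sigma\tP(x)}=U(L-x)$ and $\av{\tr\sigma T}=0$. The mean flux leaving through the left end is therefore $-\av{J}=U(y)$. Appendix~\ref{A} shows that $\av{n}=2N$ everywhere. With $S=P+\tP-T$ this yields
\begin{equation}
U(x)+U(L-x)=2N .
\label{cons}
\end{equation}
In words, the two outgoing fluxes add up to the power of the source.

At $x=0$, Eq.~(\ref{origin}) gives $\sigma H=-H$, $\{\sigma,S\}=-2$ and $n=2N$. Using Eq.~(\ref{fick}) we find
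\begin{equation}
C(0,y)=U(y),\qquad \partial_xC(0,y)=\gamma\,U(y),\qquad \delta K(0,y)=0 .
\label{boundary}
\end{equation}
The mixed boundary condition thus keeps its bare extrapolation length $\ell/2$.

By Eq.~(\ref{second}), the expression in its square brackets depends only on $x+y$. Evaluating it at $x=0$, we obtain the transport equation
\begin{equation}
(\partial_x+\partial_y-2\epsilon)\,C(x,y)=\theta\,\delta K(x,y)+U'(x+y)+2\theta N\,U(x+y).
\label{first}
\end{equation}
At $x+y=L$ it reduces to Eq.~(\ref{exactD}) with $\Omega=0$, because $U(L)=2N-g$ and $U'(L)=U'(0)=\gamma g$.

\section{Exact solution}
\label{sol}

The right-hand side of Eq.~(\ref{first}) can be computed from the DMPK equation for transmission eigenvalues (Appendices~\ref{B} and \ref{C}). To state the result, introduce the nodes $h_j=\frac12+\theta(N-j)$, $j=1,\dots,N$, and set
\begin{equation}
a=\tfrac12+\theta N,\qquad f(z)=\Gamma(a+z)\Gamma(a-z).
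\end{equation}
A spectral point $z=(z_1,\dots,z_N)$ is obtained from $(h_1,\dots,h_N)$ by replacing one or two nodes by imaginary numbers. Its eigenvalue is $E=\sum_j(h_j^2-z_j^2)$.

For $\beta=2$, any one node $h$ is replaced by $ik$, with weight
\begin{equation}
d\mu=\frac{2hk\tanh\pi k}{(k^2+h^2)^2}\,\frac{f(ik)}{f(h)}\,dk .
\label{mu2}
\end{equation}
For $\beta=1$, either the node $\frac12$ is replaced by $ik$, or two adjacent nodes $h$ and $h'=h+\frac12$ are replaced by $ik$ and $ik'$. The respective weights are
\begin{align}
d\mu&=\frac{\pi}{2}\,\frac{\tanh^2\pi k}{k^2+\frac14}\,\frac{f(ik)}{f(\frac12)}\,dk,\label{mu1a}\\
d\mu&=\frac{hh'(h+h')(k^2-k'^2)\tanh\pi(k+k')\tanh\pi(k-k')}{4(k^2+h^2)(k^2+h'^2)(k'^2+h^2)(k'^2+h'^2)}\,
\frac{f(ik)f(ik')}{f(h)f(h')}\,dk\,dk' .\label{mu1b}
\end{align}
The symbol $\int d\mu$ denotes the sum over all these replacements and the integral over real $k$, $k'$. The measure is positive. Define
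\begin{align}
V_z(x)&=\oint\frac{dp}{2\pi i}\,\frac{(2p+2\theta-1)(p+a)}{\theta(2p+\theta)}\,[\psi_z(p)-1]\,e^{(1+2p)x},\label{V}\\
\psi_z(p)&=\prod_j\frac{[(p+\theta)^2-z_j^2]\,(p^2-h_j^2)}{(p^2-z_j^2)\,[(p+\theta)^2-h_j^2]},
\end{align}
where the contour encloses all poles. Only the replaced nodes contribute to $\psi_z$, so $V_z$ is a sum of at most six exponentials. Then
\begin{equation}
U(x)=-\frac14\int d\mu\,e^{-EL}\,V_z'(x),\qquad
\delta K(x,y)=\frac12\int d\mu\,e^{-EL}\,V_z(x)V_z(y).
\label{UK}
\end{equation}
Integrating Eq.~(\ref{first}) from the boundary $x=0$ gives
\begin{equation}
C(x,y)=e^{2\epsilon x}U(y-x)+\int_0^xds\,e^{2\epsilon s}\Big[\theta\,\delta K(x-s,y-s)+U'(x+y-2s)+2\theta NU(x+y-2s)\Big].
\label{solution}
\end{equation}
This is first obtained for $x\le y$. Its right-hand side is entire in $x$ and $y$, while $C$ is symmetric and, by repeated use of the rule of Appendix~\ref{A}, infinitely differentiable. The right-hand side is therefore symmetric, and Eq.~(\ref{solution}) holds in the whole triangle $x+y\le L$.

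The thick limit follows by dominated convergence. The ratios $f(ik)/f(h)\le1$ tend to 1, and $V_z/N$ tends to the function $v_z$ given by Eq.~(\ref{V}) without the factor $(p+a)/\theta$.

Two known results serve as checks. For $N=1$ and either $\beta$, Eq.~(\ref{first}) is solved by
\begin{equation}
C=\int dk\,\frac{\pi k\sinh\pi k}{\cosh^2\pi k}\,e^{-(k^2+1/4)L}F_k(x)F_k(y),\qquad
F_k(x)=e^x\Big(\cos2kx+\frac{\sin2kx}{2k}\Big),
\end{equation}
which is the single-mode formula of Refs.~\cite{KP,NY}. For $N\to\infty$, the conductance $g=\int d\mu\,Ee^{-EL}$ becomes Zirnbauer's result per spin \cite{Zirnbauer,MMZ}. His quantum numbers are $(2h,2k)$ for $\beta=2$ and $(4h+1,\,2k+2k',\,2k-2k')$ for $\beta=1$.

\section{Failure of local diffusion}
\label{comp}

Suppose that $C$ obeys a local diffusion equation whose coefficient and boundary conditions do not depend on the source. For $x<x'$ it is then a function of $x$ times a function of $y$. By Eq.~(\ref{boundary}) it must equal
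\begin{equation}
C_{\rm loc}=U(x)U(y)/g .
\end{equation}
This corresponds to the coefficient $D_B/D_{\rm ext}(x)=U'(x)/U'(0)$ that is measured under external illumination.

\emph{There is no $N$ and no $L>0$ for which $C=C_{\rm loc}$.} Otherwise Eq.~(\ref{first}), with $C_{\rm loc}$ on the left, would be an identity between entire functions. Put $x=is$ and $y=-is$ in it and let $s\to\infty$. By Eq.~(\ref{V}), $V_z(\pm is)$ and its derivatives are bounded by a polynomial in $k,k',h$ times $e^{2(k_m+1)s}$, where $k_m$ is the larger of $|k|$ and $|k'|$. Hence $U(\pm is)$ and $U'(\pm is)$ are at most $\exp[s^2/L+O(s)]$, and Eq.~(\ref{first}) would give
\begin{equation}
\delta K(is,-is)\le\exp[2s^2/L+O(s)].
\label{upper}
\end{equation}
On the other hand, $\delta K(is,-is)=\frac12\int d\mu\,e^{-EL}|V_z(is)|^2$ has a positive integrand. On the branch $\frac12\to ik$,
\begin{equation}
V_z(x)=\sum_\pm B(\pm ik)\,e^{(1\pm2ik)x}+B_0(k)\,e^{-\beta x},\qquad
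B(z)=\frac{(z+a)(z^2-\frac14)}{z\,(z+\theta+\frac12)},
\label{lowest}
\end{equation}
with $B_0$ rational and regular for $|{\rm Im}\,k|<1$. The interval $2s/L<k<2s/L+1$ alone contributes at least $\exp[4s^2/L-O(s)]$. This contradicts Eq.~(\ref{upper}).

The size of the deviation is computed in Appendix~\ref{D}. In a thick waveguide with $L\ll1$, and with $\lambda=x(L-x)/L$,
\begin{align}
D_B/D_{\rm ext}&=1+(2-\beta)\lambda+\tfrac23\lambda^2+o(L^2),\label{Dext}\\
c&=c_{\rm loc}+\frac{\beta+2}{9}\left(\frac{xy}{L}\right)^3+o(L^3).\label{twoloop}
\end{align}
Local diffusion is thus exact at one loop, in agreement with Refs.~\cite{CS,Tian}, and fails at two loops. Iterating Eq.~(\ref{SC}) gives $D_B/D=1+\lambda+\frac23\lambda^2+\dots$, the same as Eq.~(\ref{Dext}). The SC theory therefore describes external illumination correctly through two loops, which helps to explain its numerical success \cite{Payne}. It misses the last term of Eq.~(\ref{twoloop}), which is visible only when both source and detector are inside. Equation~(\ref{Dext}) also gives $g\simeq2/L-1/3+L/90$ for $\beta=1$ and $g\simeq1/L-L/45$ for $\beta=2$, in agreement with Ref.~\cite{MMZ}.

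In the localized regime, let $L\to\infty$ with $x/L$ and $y/L$ fixed in $(0,\frac12]$. Then
\begin{equation}
C\simeq\frac{\delta K}{2}\simeq\frac12\sqrt{\frac{\pi}{L}}\;m(i\zeta)B(\zeta)B(-\zeta)\,
\exp\Big[x+y-\frac L4-\frac{(x-y)^2}{L}\Big],\qquad \zeta=\frac{x-y}{L},
\label{long}
\end{equation}
where $m(k)=d\mu/dk$ on the branch $\frac12\to ik$. Up to powers of $L$ we also have $U(x)\sim e^{-(x-L/2)^2/L}$ and $g\sim e^{-L/4}$. For $x<L/2$ the same calculation gives $D_{\rm ext}\sim e^{-\lambda}$, which confirms the exponent of Ref.~\cite{TCZ}. For an interior source, however, restoring $\xi$,
\begin{equation}
\ln\frac{C}{C_{\rm loc}}=\frac{2x(L-x')}{L\xi}+O\Big(\ln\frac L\xi\Big).
\label{ratio}
\end{equation}
At the center of the waveguide the return probability grows as $e^{3L/4\xi}$. Local diffusion with the exact $D_{\rm ext}$ gives $e^{L/4\xi}$, and Eq.~(\ref{SC}) gives $e^{L/2\xi}$.

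\section{Conclusion}

In an isotropic waveguide, the self-consistency postulate can be replaced by the identity (\ref{exactD}), and the stationary diffusion equation by Eq.~(\ref{first}). Both differ from the SC theory through the fluctuations of the LDOS. The solution (\ref{solution}) covers every number of modes and the whole crossover from ballistic transport to localization. It shows that a position-dependent diffusion coefficient describes a given illumination but does not determine the Green's function. This matters wherever that function is an input, as in calculations of intensity correlations or of emission by embedded sources.

Our geometry is narrower than that of Ref.~\cite{CS}. We have not treated slabs or the three-dimensional mobility edge, and at $\Omega\ne0$ we have only the relation (\ref{exactD}). Within its domain, the solution is a benchmark for any proposed improvement of the SC theory.

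\appendix
\section{}
\label{A}

Here we derive Eqs.~(\ref{fick}), (\ref{d2C}), (\ref{dK}) and (\ref{exactD}). Let $w$ be a product of $\Pi$, $\bP$, $Q'$ and traces of such products, taken at $x$. All its moments are finite. Insert a scatterer $e^{sX}$ at $x$. The values of $w$ on its two sides are related by $w_+=e^{sX}w_-e^{-sX}$. Define $\delta w=\partial_s(w_++w_-)/2$ at $s=0$, extended complex-linearly in $X$.

The slice $[x,x+dx]$ is such a scatterer, with $\av{d\Xi\otimes d\Xi}=\sum X\otimes X\,dx$. Expanding $\av{\tr\sigma(w_+-w_-)}$ to second order in $d\Xi$ gives
\begin{equation}
\partial_x\av{\tr\sigma w}=\av{\tr\sigma\,\cD w},\qquad \cD w=\sum[X,\delta w].
\label{rule}
\end{equation}
Block-diagonal $X$ commute with $\sigma$ and do not contribute, so we may add them to complete the sum to a Casimir tensor. Then
\begin{equation}
\sum XAX=\theta\tr A+\epsilon A^R,\qquad \sum X\tr XA=\theta A-\epsilon A^R .
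\end{equation}
Here $A^R=\mathsf JA^T\mathsf J^{-1}$, with $\mathsf J$ the symplectic unit, and $\sigma^R=-\sigma$. Consequently:
\begin{itemize}
\item a term $AXB$ in $\delta w$ contributes $\theta(B\tr A-A\tr B)+\epsilon(A^RB-AB^R)$ to $\cD w$;
\item a scalar $\phi$ with $\delta\phi=\tr XY$ gives $\cD(\phi w)=\phi\cD w+[\theta Y-\epsilon Y^R,w]$.
\end{itemize}
We write $\cong$ for equality under $\tr\sigma(\cdot)$, so that $A\cong-A^R$.

Time reversal replaces $\Pi$, $\bP$, $Q'$ by $(\Pi^c)^R$, $(\bP^c)^R$, $-Q'^R$. It therefore replaces $S$, $T$, $Z$ by $-S^R$, $T^R$, $-Z^R$, which shows that $\tr\sigma T$ and $(T|Z)+(Z|T)$ are odd. For $\beta=1$ each realization is invariant under it.

To the left of the scatterer only the solutions outgoing at $L$ change, so $\partial_s\Pi_-=\Pi X\Pi^c$. Similarly, $\partial_s\bP_-=-\bP^cX\bP$ and $\partial_sQ'_-=[Q',X]$. With $\Lambda=2\Pi-1$ and $\bL=2\bP-1$,
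\begin{equation}
2\delta\Lambda=X-\Lambda X\Lambda,\quad 2\delta\bL=\bL X\bL-X,\quad
2\delta Q'=[Q',X],\quad 2\delta H=HX\bL-\Lambda XH .
\end{equation}
We use $\tr\Lambda=\tr\bL=0$ and $\Lambda H=H\bL=H$. For $\beta=1$ we also have $\Lambda^R=-\Lambda$ and $\bL^R=-\bL$. The rule gives $\cD S=0$, whence $\av{n}=2N$, and
\begin{equation}
\cD H=\theta JS+\tfrac\epsilon2(2H+H^R\bL+\Lambda H^R)\cong\theta JS+\epsilon\{S,H\}.
\label{DH}
\end{equation}
This is Eq.~(\ref{fick}).

For the second derivative, note that $\delta J=\tr X[S,H]$. Since $\theta+\epsilon=1$,
\begin{equation}
\cD(JS)\cong[[S,H],S]=2\tP Q'\tP-\{T,H\}.
\end{equation}
The other term is needed only for $\beta=1$. We have $\{S,H\}=H+(\bL H+H\Lambda)/2$ and
\begin{align}
2\delta(\bL H)&=-XH+\bL X\bL H-\bL\Lambda XH+\bL HX\bL,\nonumber\\
2\delta(H\Lambda)&=HX\bL\Lambda-\Lambda XH\Lambda+HX-H\Lambda X\Lambda .
\end{align}
Both lead to the same result:
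\begin{equation}
\cD(\bL H)\cong\cD(H\Lambda)\cong\tfrac\theta2\big[J(1+\bL\Lambda)-H\tr(1+\bL\Lambda)\big]-\tfrac\epsilon2\big[2H+\{\Lambda\bL,H\}\big].
\end{equation}
Now use $1+\bL\Lambda=4\tP-2S$, $2H+\{\Lambda\bL,H\}=4\{T,H\}-2\{S,H\}$ and $\tP-S=P^R\cong-P$. They give
\begin{equation}
\cD\{S,H\}\cong2\cD H-2\theta(JP+H\tr P)-2\epsilon\{T,H\}.
\end{equation}
Collecting terms,
\begin{equation}
(\partial_x^2-2\epsilon\partial_x)C=2\theta\av{(\tP|\tP)}
-\big\langle(\theta+2\epsilon^2)\tr\sigma\{T,H\}+2\theta\epsilon\,(\tr Q'\tP\,\tr\sigma P+\tr P\,\tr\sigma H)\big\rangle .
\label{dxx}
\end{equation}

Traces are unchanged when all matrices are transported to $x'$. There $Q'$ becomes $\sigma$, and the transported $\sigma$ varies with the sign opposite to that of $Q'$. The rule for $\partial_y=-\partial_{x'}$ is therefore obtained by the exchange $\Pi\leftrightarrow\bP$, $\sigma\leftrightarrow Q'$. The second average in Eq.~(\ref{dxx}) is invariant under this exchange, while $(\tP|\tP)$ becomes $(P|P)$. This proves Eq.~(\ref{d2C}).

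For $K=\av{\tr\sigma S\,\tr Q'S}$ we have $\delta\tr Q'S=\tr XY$ with $Y=\Pi Q'\Pi^c-\bP^cQ'\bP$. For $\beta=1$, $Y^R=-Y$. Hence
\begin{equation}
\partial_xK=\av{\tr\sigma[Y,S]}=\av{(\Pi|S-P)+(S-P|\bP)-(\tP|\Pi^c)-(\bP^c|\tP)}.
\end{equation}
The exchange gives
\begin{equation}
\partial_yK=\av{(\Pi|S-\tP)+(S-\tP|\bP)-(P|\Pi^c)-(\bP^c|P)} .
\end{equation}
Subtracting, and using $\Pi-\bP^c=\bP-\Pi^c=S$, we obtain Eq.~(\ref{dK}).

At $\Omega\ne0$, Eq.~(\ref{DH}) is unchanged, and the last term of Eq.~(\ref{model}) adds $i\Omega\av{J}$ to $\partial_xC$. At $x'=x$ we have $Q'=\sigma$. Adding $\partial_xC$ to its exchanged version gives
\begin{equation}
(\partial_x+\partial_y)C=\big\langle(\theta\tr\sigma S+i\Omega)\tr\sigma(S+T)+\epsilon\,(S+T|S+1)\big\rangle .
\end{equation}
The terms containing $\tr\sigma T$ are odd under time reversal, and so is $(T|S)$. Moreover $(S|1)=0$, $(T|1)=2\tr P$, and
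\begin{equation}
(S|S)=2(\Pi|\bP)+(\Pi|\Pi)+(\bP|\bP)-2N .
\end{equation}
The matrix $\Pi$ is holomorphic in the reflection matrix $r_1$ of the segment $[0,x]$, and the law of $r_1$ is invariant under $r_1\to e^{i\phi}r_1$. We may therefore set $r_1=0$ in $\av{(\Pi|\Pi)}$, which gives $N$. The same holds for $\bP$. Thus $\av{(S|S)}=2C$, and Eq.~(\ref{exactD}) follows.

\section{}
\label{B}

Here we derive Eq.~(\ref{UK}). Write the transmission eigenvalues of a segment as $\cosh^{-2}(\vartheta_j/2)$. On functions of $\vartheta$, the generator $\Delta=\sum_j\partial_{\vartheta_j}^2+\dots$ of Eq.~(\ref{model}) is the DMPK operator. It is the radial Laplacian of $Sp(2N,\mathbb R)/U(N)$ for $\beta=1$ and of $U(N,N)/U(N)\times U(N)$ for $\beta=2$ \cite{Caselle}. Its spherical functions satisfy $\Delta\varphi_z=-E\varphi_z$ and $\varphi_z(0)=1$. The function $q=\sum_j\cosh\vartheta_j$ satisfies $\Delta q=\gamma q$.

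Cut the waveguide at $x$ and $x'$ into segments 1, 2 and 3, and let $\Phi=|\det t|^{2\nu}$. We compute $\av{q_1q_3\Phi}$ in two ways.

\emph{Direct calculation.} Composition of the three segments gives
\begin{equation}
\Phi=\det(1-r_1^\dagger r_1)^\nu\det(1-r_3^\dagger r_3)^\nu\,|d|^{-2\nu},\qquad
d=\det\Big[(-r_3,\,1)\,M(x',x)\binom{r_1}{1}\Big].
\end{equation}
Here $r_1$ and $r_3$ are the reflection matrices of the outer segments seen from inside. Let $\cE_1$ and $\cE_3$ be the holomorphic Euler operators in $r_1$ and $r_3$.

By the Markov property, $\partial_x$ acts on $\av{q_1\Phi}$ by inserting $[\Delta,q]=\gamma q+2\sum_j\sinh\vartheta_j\,\partial_{\vartheta_j}$ at $x$. The vector field $\sum_j\sinh\vartheta_j\,\partial_{\vartheta_j}$ is the dilation $\cE_1+\bar\cE_1$ of $r_1$. It multiplies $\det(1-r_1^\dagger r_1)^\nu$ by $-\nu(q_1-N)$. On the remaining factors, phase invariance lets us replace it by $2\cE_1$ or by $2\bar\cE_1$.

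If $\hat r$ is the reflection matrix of $[x,L]$, then $d$ depends on $r_1$ through $\det(1-\hat rr_1)$. Therefore
\begin{equation}
\eta(x)\equiv2N-4\cE_1\ln d=2\tr\frac{1+\hat rr_1}{1-\hat rr_1}=-\tr\sigma\Lambda(x),\qquad n={\rm Re}\,\eta .
\end{equation}
Likewise $\eta(x')=2N-4\cE_3\ln d$. Let $\mathcal L_x=\partial_x-\gamma+2\nu$. We choose $2\cE_1$ at $x$ and $2\bar\cE_3$ at $x'$. The latter annihilates $\eta(x)$, so
\begin{equation}
\mathcal L_x\av{q_1\Phi}=\nu\av{n(x)\Phi},\qquad
\mathcal L_x\mathcal L_y\av{q_1q_3\Phi}=\nu^2\av{\eta(x)\,\eta(x')^*\,\Phi}.
\end{equation}

The product $\eta(x)\eta(x')$ is holomorphic in $r_1$, so phase invariance gives $\av{\eta(x)\eta(x')}=4N^2$. It follows that ${\rm Re}\av{\eta(x)\eta(x')^*}=4N^2+2\delta K$. Further, $\delta\Phi=-\nu\Phi\tr X(\Pi-\bP)$ and $[\Pi-\bP,S]=-2Z$. Equation~(\ref{rule}) then gives $\partial_x\av{n\Phi}=-2\nu\av{\Phi\tr\sigma Z}$. Using Eq.~(\ref{cons}), we find as $\nu\to0$
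\begin{equation}
\nu^{-2}\partial_x\mathcal L_x\av{q_1\Phi}\to4N-4U(x),\qquad
\nu^{-2}\mathcal L_x\mathcal L_y\av{q_1q_3\Phi}\to4N^2+2\delta K .
\label{limits}
\end{equation}

\emph{Spectral calculation.} We use two known properties of $\varphi_z$. First, the average of $\varphi_z(MOM')$ over changes of mode basis $O$ equals $\varphi_z(M)\varphi_z(M')$ \cite{Helgason}. Second, there is a difference equation, due to Chalykh \cite{Chalykh} (see Sec.~5 of Ref.~\cite{vDE}):
\begin{equation}
(q-N)\varphi_z=\sum_{j,\pm}A_j(\pm z)(\varphi_{z\pm e_j}-\varphi_z),\qquad
A_j(z)=\frac{z_j+\frac12}{2z_j}\prod_{l\ne j}\frac{(z_j+\theta)^2-z_l^2}{z_j^2-z_l^2},
\end{equation}
where $e_j$ are the unit vectors. The $A_j(\pm z)$ are the residues at $p=\pm z_j$ of
\begin{equation}
\frac{(p+\frac12)\,[\chi_z(p)-1]}{\theta(2p+\theta)},\qquad \chi_z(p)=\prod_l\frac{(p+\theta)^2-z_l^2}{p^2-z_l^2}.
\end{equation}
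This function has no other poles, and its behavior at infinity shows that the residues sum to $N$. Hence
\begin{equation}
\av{q_1\varphi_z}=e^{-EL}\cA_z(x),\quad
\av{q_1q_3\varphi_z}=e^{-EL}\cA_z(x)\cA_z(y),\quad
\cA_z(x)=\sum_{j,\pm}A_j(\pm z)\,e^{(1\pm2z_j)x}.
\label{AA}
\end{equation}
The contour representation shows that $\cA_z$ is entire in $z$.

Appendix~\ref{C} expands $\Phi$ in spherical functions. It shows that if $F(z)$ is one of the averages (\ref{AA}), or a derivative of one, the corresponding average with $\Phi$ in place of $\varphi_z$ equals
\begin{equation}
[1+o(1)]\Big[F(h_1-\nu,\dots,h_N-\nu)+\nu^2\!\int d\mu\,F(z)+o(\nu^2)\Big].
\label{expansion}
\end{equation}

At the point $z_j=h_j-\nu$ only $A_1(z)$ and $A_N(-z)$ are nonzero. Their exponents are $\gamma-2\nu$ and $2\nu$. Since $\cA_z(0)=N$ and $\cA_z'(0)=\gamma N$, we get $\mathcal L_x\cA_z=2N\nu e^{2\nu x}$. This point accounts for the terms $4N$ and $4N^2$ in Eq.~(\ref{limits}).

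The remaining terms give Eq.~(\ref{UK}) with $V_z=(\partial_x-\gamma)\cA_z$. In the contour integral, $\partial_x-\gamma$ inserts the factor $2(p-h_1)$. We subtract the same integral at $z=(h_1,\dots,h_N)$, which vanishes, and use the telescoping product
\begin{equation}
\chi_{(h_1,\dots,h_N)}(p)=\frac{(p+\theta-\frac12)(p+a)}{(p-h_1)(p+\frac12)} .
\end{equation}
The result is Eq.~(\ref{V}).

\section{}
\label{C}

Here we prove Eq.~(\ref{expansion}). For large $\nu$, Berezin's formula \cite{Berezin,UU} and the spherical inversion theorem \cite{Helgason} give
\begin{align}
\Phi&=\mathcal N(\nu)\int d^Nk\;\varphi_z\prod_jw(z_j)\prod_{i<j}(z_i^2-z_j^2)\,\tau(z_i,z_j),\qquad z=ik,\label{berezin}\\
w(z)&=-z\tan(\pi z)\,\Gamma(\nu-h_1+z)\,\Gamma(\nu-h_1-z).
\end{align}
The factor $\mathcal N$ is meromorphic. The function $\tau(z,z')$ is $z^2-z'^2$ for $\beta=2$, and for $\beta=1$
\begin{equation}
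\tau(z,z')=\tan\pi(z+z')\tan\pi(z-z')=\frac{\cos2\pi z'-\cos2\pi z}{\cos2\pi z'+\cos2\pi z}.
\end{equation}
Averaging replaces $\varphi_z$ by $F(z)$. This function is entire, symmetric, even in each $z_j$, and has Gaussian decay in the imaginary directions. We continue the averaged identity to small $\nu>0$ along a path just above the real axis. Continuation of Berezin's formula by residues is due to Neretin \cite{Neretin}; we need only the first two orders at $\nu=0$.

The poles $z=\pm b$ of $w$, where $b=h_1-\nu-l$ and $l=0,1,\dots$, cross the contour when $b$ becomes positive. Each pair adds to $w\,dk$ a point mass at $z=b$ equal to
\begin{equation}
-4\pi\,\frac{(-1)^l}{l!}\,b\tan(\pi b)\,\Gamma(2\nu-2h_1+l).
\label{mass}
\end{equation}
We will find that the term with all variables at point masses dominates. It is proportional to $F(h_1-\nu,\dots,h_N-\nu)$. Its coefficient tends to 1, as the case $F=e^{-EL}$ shows, because $\av{\Phi}\to1$. It therefore suffices to compute the other terms relative to it. Poles that approach $k=0$ as $\nu\to0$ are compensated by the double zero of $k\tanh\pi k$, so limits can be taken under the integrals.

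Let $\varpi(z)=\prod_j(z^2-h_j^2)$ and $\varpi_h=\prod_{h_j\ne h}(h^2-h_j^2)$. Replacing a node $h$ by $z$ multiplies the Vandermonde determinant by $\mathsf L_h(z)=\varpi(z)/[(z^2-h^2)\varpi_h]$.

\emph{The case $\beta=2$.} Each node has mass $m_h\simeq2h/\nu^2f(h)$. Terms with $j$ continuous variables are of relative order $\nu^{2j}$. Replacing one node gives the relative weight $w\mathsf L_h^2\,dk/m_h$. At $\nu=0$ we have $|\varpi_h|=f(h)/2h$ and $w\varpi^2=k\tanh(\pi k)f(ik)$, so this weight is $\nu^2$ times Eq.~(\ref{mu2}).

\emph{The case $\beta=1$.} For even $N$, Schur's identity $\prod_{i<j}\tau_{ij}={\rm Pf}\,\tau$ applies. The integral is then proportional to the exterior power $\Theta^{N/2}$, applied to $F$ times the Vandermonde determinant. Here
\begin{equation}
\Theta[\mathcal F]=\int dk\,dk'\,w(z)w(z')\,\tau(z,z')\,\mathcal F(z,z')
\end{equation}
is a functional on antisymmetric functions. For odd $N$ the Pfaffian is bordered, and the integral is proportional to $\Theta^{(N-1)/2}\wedge\Theta'$ with $\Theta'=w\,dk$.

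Call a node type I if $h_1-h$ is an integer, and type II otherwise. Equation~(\ref{mass}) puts masses at the type I nodes. Once one variable is fixed at $z=h-\nu$, the zeros of $\tau(h-\nu,z')$ cancel the poles of $w(z')$. The poles of $\tau(h-\nu,z')$ then cross the contour in turn. They give masses $4\pi\,{\rm Res}\,[w(z')\tau(h-\nu,z')]$ at $z'=h'-\nu$, for all type II nodes $h'<h$. These masses do not depend on $h$, because $\tau$ is periodic. The reflection formula for $\Gamma$ gives, for both types and both parities of $N$,
\begin{equation}
m_h\simeq\begin{cases}\mathsf e_h/\nu^2,&h\ \text{half-integer},\\ \pi^2\mathsf e_h,&h\ \text{integer},\end{cases}
\qquad \mathsf e_h=\frac{2h}{\Gamma(h_1+1+h)\Gamma(h_1+1-h)}.
\end{equation}
The duplication formula gives
\begin{equation}
\mathsf e_h\varpi_h=(-1)^{N-2h}f(h)/\pi h .
\label{dup}
\end{equation}

Denote the point masses by $\alpha_h$. Let $\alpha=\sum_{\rm I}\alpha_h$, and let $\tau_0(z)=\tau(h-\nu,z)$ for $h$ of type I. The continued functional is
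\begin{equation}
\Theta=\Theta_0+\alpha\wedge(w\tau_0\,dk)+\Theta_2,\qquad
\Theta_2=\sum_{h\in{\rm I}}\alpha_h\wedge\!\sum_{h'\in{\rm II},\,h'<h}\!\alpha_{h'},
\end{equation}
where $\Theta_0$ is the original double integral.

Let $N$ be even. Then $\Theta_2$ is of order $\nu^{-2}$, and the rest of $\Theta$ is of order 1. At relative order $\nu^2$, one factor $\Theta_2$ is replaced by the rest. In $\Theta_2^{N/2-1}$ one type I node $h$ is missing. Subtracting consecutive inner sums from each other shows that the missing type II node is $h'=h-\frac12$ (with sign $+$) or $h'=h+\frac12$ (with sign $-$). The relative contribution of this pair is
\begin{equation}
\pm\frac{1}{2m_hm_{h'}}\,(\Theta-\Theta_2)\Big[\big(\mathsf L_h(z)\mathsf L_{h'}(z')-\mathsf L_h(z')\mathsf L_{h'}(z)\big)F\Big].
\label{pair}
\end{equation}
At $\nu=0$ we have $w\varpi=f(ik)$, $\tau_0=\tanh^2\pi k$, and
\begin{equation}
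\mathsf L_h(z)\mathsf L_{h'}(z')-\mathsf L_h(z')\mathsf L_{h'}(z)=
\frac{\varpi(z)\varpi(z')\,(h^2-h'^2)(k^2-k'^2)}{\varpi_h\varpi_{h'}(k^2+h^2)(k^2+h'^2)(k'^2+h^2)(k'^2+h'^2)} .
\end{equation}
With Eq.~(\ref{dup}), the part $\Theta_0$ of Eq.~(\ref{pair}) gives $\nu^2$ times Eq.~(\ref{mu1b}). The mixed part restores the node $h$ and gives $\pm w\tau_0\mathsf L_{h'}\,dk/m_{h'}$. The two neighbors of $h'$ cancel each other, except for $h'=\frac12$, which has only one. This leaves $\nu^2$ times Eq.~(\ref{mu1a}).

Let $N$ be odd. The continued border is $\Theta'=w\,dk+\alpha$. Subtracting $\Theta'\wedge(w\tau_0\,dk)$ from $\Theta$ does not change the exterior product, and it removes the mixed term. The kernel of $\Theta_0$ becomes
\begin{equation}
\tau(z,z')+\tau_0(z)-\tau_0(z')=\tau(z,z')\,\tau_0(z)\,\tau_0(z').
\end{equation}
At $\nu=0$ we now have $\tau_0=\coth^2\pi k$ and $w\tau_0\varpi=-f(ik)$. Replacing one factor $\Theta_2$ again removes two adjacent nodes, with the same signs, and gives Eq.~(\ref{mu1b}). Replacing $\alpha$ by $w\,dk$ in the border removes the node $\frac12$. Its weight $w\mathsf L_{1/2}\,dk/m_{1/2}$ gives Eq.~(\ref{mu1a}).

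\section{}
\label{D}

Here we derive the two limits quoted in Sec.~\ref{comp}.

\emph{Short thick waveguides.} For $N\to\infty$, Eqs.~(\ref{boundary}) and (\ref{first}) become
\begin{equation}
(\partial_x+\partial_y-2\epsilon)c=\delta\kappa+u(x+y),\qquad c(0,y)=c(x,0)=0,
\label{thick}
\end{equation}
with $u(x)+u(L-x)=1$. For large $p$, $\psi_z-1\simeq-2\theta E/p^3$. Hence $v_z=-4\theta Ex^2+\dots$, and the $j$th derivative of $v_z$ at $x=0$ is at most $({\rm const}\,\sqrt E)^j$. Ohm's law $g\simeq1/\theta L$ may be differentiated, because $g$ is the Laplace transform of a positive measure. Equation~(\ref{UK}) then gives
\begin{equation}
\delta\kappa=-2\theta^2g'(L)\,x^2y^2+o(L^2)=\beta c_0^2+o(L^2).
\end{equation}
The same bounds show that, up to $o(L^2)$, $u$ is a polynomial in $x/L$ of degree at most 5.

These facts determine $u$ and $c$ order by order in $L$. Indeed, at leading order the homogeneous version of Eq.~(\ref{thick}) requires $u$ to be odd. Together with $u(x)+u(L-x)=0$ this makes $u$ periodic, and an odd periodic polynomial is zero. It is therefore enough to exhibit a solution. Take
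\begin{equation}
c=\frac{R(x)R(y)}{R(L)}+b_1c_0^3,\qquad u=\frac{R(x)}{R(L)},\qquad R'=1+2\epsilon\lambda+b_2\lambda^2,\qquad R(0)=0 .
\end{equation}
The boundary conditions hold, as do $u(x)+u(L-x)=1$ and $\partial_xc(0,y)=u(y)$. Only Eq.~(\ref{second}) remains. It holds identically at first order. At second order it reads $y\,\varrho(x)=x\,\varrho(y)$, where
\begin{equation}
\varrho(x)=(8\epsilon^2+2\beta-6b_2)\frac{x^2}{L}+\Big(4b_2-\frac83\epsilon^2-6b_1\Big)\frac{x^3}{L^2}.
\end{equation}
Both coefficients must vanish. For $\beta=1$ and 2 this gives $b_2=2/3$ and $b_1=(\beta+2)/9$, which proves Eqs.~(\ref{Dext}) and (\ref{twoloop}).

\emph{Long waveguides.} Consider first the branches other than $\frac12\to ik$. By the location of the poles in Eq.~(\ref{V}), $V_z$ grows at most as a polynomial times $e^{\rho x}$. Here $\rho=2h-1$ for $\beta=2$, and $\rho=2h$ for $\beta=1$. In each case $\rho\ge1$ and $E\ge\rho+\frac14$. Up to powers of $L$, these branches contribute at most $e^{x-5L/4}$ to $U$ and $e^{x+y-5L/4}$ to $\delta K$. Both are negligible.

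On the lowest branch we insert Eq.~(\ref{lowest}) into Eq.~(\ref{UK}). The integrands are regular for $|{\rm Im}\,k|<\frac12$, since the double zero of $m(k)$ cancels the poles of $B$ at $k=0$. Let $\phi(x)=-(x-L/2)^2/L$ for $x\le L/2$ and $\phi(x)=0$ otherwise.

The saddle point $k=ix/L$ gives $U$ and $U'$ proportional to $L^{-1/2}e^{\phi(x)}$ for $0<x/L<\frac12$. At the center, $U(L/2)=N$. The same contour shift, together with Eq.~(\ref{cons}), bounds $U$ and $|U'|$ by $e^{\phi}$ times a power of $L$ on all of $[0,L]$. Also $g\propto L^{-3/2}e^{-L/4}$.

Take $x\le y$. In $\delta K$, the two terms containing $e^{\pm2ik(x-y)}$ have saddle points at $k=\pm i\zeta$. They give the expression in Eq.~(\ref{long}), whose exponent is $\phi(y-x)+2x$. For the terms containing $e^{\pm2ik(x+y)}$, shift the contour to $|{\rm Im}\,k|$ slightly above $|\zeta|$. Their exponent is then strictly smaller. The terms containing $B_0$ have exponent at most $\phi(y)\le\phi(y-x)+x$.

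It remains to insert these estimates into Eq.~(\ref{solution}). Since $\delta K(x-s,y-s)$ decreases as $e^{-2s}$, the term with $\delta K$ gives $\theta\,\delta K/(2-2\epsilon)=\delta K/2$. The other terms have exponent at most $s+\phi(x+y-2s)$, with $0\le s\le x$. This is strictly less than $\phi(y-x)+2x$, because $\phi'(x)<1$ for $x>0$. Equations~(\ref{long}) and (\ref{ratio}) follow.

Finally, the solution of Eq.~(\ref{SC}) is $c=R(x)R(y)/R(L)$ with $R'=1+R-R^2/R(L)$. Integrating gives $L\simeq2\ln R(L)$. At the center, $c=R(L)/4\sim e^{L/2}$, as quoted in Sec.~\ref{comp}.

\end{document}
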